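\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{Ground states of competing variational systems via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Tavares and Weth on the existence, the minimax characterization and the antipodal foliated Schwarz symmetry of ground states of
\[
-c_i\Delta u_i+V_i(x)u_i=P_{u_i}(u),\qquad u_i>0,\quad u_i\in H^1_0(\Omega),\quad i=1,\dots,k.
\]
Their matrix condition on $P$ says that $P$ is a convex function of a suitable power of its variables. The resulting tangent plane inequality replaces the Lagrange multipliers, the Palais--Smale condition, Ekeland's principle and the deformation argument of the original proof. It also shows that two of the original hypotheses can be dropped.
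\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Competitive systems, ground states, Nehari set, convexity, foliated Schwarz symmetry.

\section{Introduction}

Given a bounded domain $\Omega\subset\R^N$, $N\ge1$, constants $c_1,\dots,c_k>0$ and a function $P\in C^2(\R^k)$, we study the system
\begin{equation}\label{eq:sys}
-c_i\Delta u_i+V_i(x)u_i=P_{u_i}(u),\quad u_i>0\ \text{ in }\Omega,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\dots,k.
\end{equation}
Solutions are understood in the weak sense. Let $\cH=H^1_0(\Omega;\R^k)$, and let $\cH^+$ consist of those $u\in\cH$ with $u_i\ge0$ and $u_i\not\equiv0$ for all $i$. We write
\[
a_i(u)=\int_\Omega\bigl(c_i|\nabla u_i|^2+V_i u_i^2\bigr)\,dx,\qquad
b_i(u)=\int_\Omega P_{u_i}(u)u_i\,dx .
\]
The energy, the Nehari set and the least energy level are then
\begin{gather*}
E(u)=\frac12\sum_{i=1}^k a_i(u)-\int_\Omega P(u)\,dx,\\
\cN=\{u\in\cH^+:\ a_i(u)=b_i(u)\text{ for all }i\},\qquad c=\inf_{\cN}E .
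\end{gather*}
All solutions of \eqref{eq:sys} lie in $\cN$, so a solution with energy $c$ is a \emph{ground state}.

For a general class of competitive couplings, Tavares and Weth \cite{TW} proved that ground states exist, described $c$ by a minimax formula, and found the symmetry of ground states when $k=2$. They obtain existence by showing that the constraint defines a manifold on which $E$ satisfies the Palais--Smale condition, and then applying Ekeland's principle. For the other two results they prove, by a deformation argument over compact connected subsets of $\R^k$, that $(t_1,\dots,t_k)\mapsto E(t_1u_1,\dots,t_ku_k)$ has only one positive critical point. Noris and Verzini \cite{NV} prove existence under closely related assumptions, again through constrained Palais--Smale sequences, and Soave and Tavares \cite{ST} use this method for cubic systems with mixed couplings. For homogeneous power couplings, Clapp and Szulkin \cite{CS} give an elementary proof that the critical point is unique, which uses the explicit form of the coupling. The purpose of this note is to derive all three results of \cite{TW}, for general $P$, from one inequality.

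Let $C^+=[0,\infty)^k$ and let $e_1,\dots,e_k$ be the standard basis of $\R^k$. We work under the assumptions of \cite{TW}:
\begin{itemize}
\item[(P0)] $V_i\in L^\infty(\Omega)$ and $\inf_\Omega V_i>-c_i\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$.
\item[(P1)] $|P_{u_iu_j}(u)|\le C(1+|u|^{p-2})$ on $C^+$ for some $p\in(2,2^*)$. Here $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ if $N\le2$.
\item[(P2)] $P(0)=0$, and $P_{u_i}(u)=0$ if $u\in C^+$ and $u_i=0$.
\item[(P3)] $P_{u_i}(u)\le P_{u_i}(u_ie_i)$ and $P_{u_i}(u_ie_i)>0$ if $u\in C^+$ and $u_i>0$.
\item[(P4)] For some $\alpha>0$ and all $u\in C^+$, the matrix with entries
\[
M_{ij}(u)=(1+\alpha)\delta_{ij}P_{u_i}(u)u_i-P_{u_iu_j}(u)u_iu_j
\]
is negative semidefinite.
\end{itemize}
Condition (P4) goes back to Conti, Terracini and Verzini \cite{CTV}. In \cite{TW}, (P3) is printed with $\ne0$ in place of $>0$, but the discussion of the case $k=1$ there shows that the positive sign is intended. The only alternative is that $P_{u_i}(se_i)<0$ for some $i$ and all $s>0$, and then $\cN$ is empty.

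The first result is \cite[Theorem 1.1]{TW}.

\begin{thm}\label{thm:ex}
Assume (P0)--(P4). Then $c$ is attained, and every minimizer of $E$ on $\cN$ is a critical point of $E$, belongs to $C^1(\Omega;\R^k)$ and solves \eqref{eq:sys}.
\end{thm}

For $t\in C^+$ we abbreviate $tu=(t_1u_1,\dots,t_ku_k)$, and we set
\[
\cM=\{u\in\cH^+:\ E(tu)\to-\infty\ \text{ as }|t|\to\infty,\ t\in C^+\}.
\]

\begin{thm}\label{thm:mm}
Assume (P0)--(P4). Then $\cN\subset\cM$ and
\begin{equation}\label{eq:mm}
c=\min_{u\in\cM}\ \max_{t\in C^+}E(tu).
\end{equation}
\end{thm}

Theorem 1.2 of \cite{TW} assumes in addition a sign condition on $P_{u_iu_i}$, called (P5), and gives equality in \eqref{eq:mm} provided that some minimizer lies in $\cM$.

We turn to symmetry. Let $\Omega$ be radial, that is, a ball or an annulus centered at $0$, and let $e$ be a unit vector. A continuous function $u$ on $\Omega$ is \emph{foliated Schwarz symmetric} with respect to $e$ if it depends only on $|x|$ and on the angle between $x$ and $e$, and is nonincreasing in this angle. Equivalently,
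\[
u(x)\ge u(y)\qquad\text{whenever }x,y\in\Omega,\quad |x|=|y|,\quad x\cdot e\ge y\cdot e .
\]
When $k=2$ we denote the components by $u$ and $v$.

\begin{thm}\label{thm:sym}
Let $k=2$, let $\Omega$, $V_1$, $V_2$ be radial, and assume (P0)--(P4) together with
\begin{itemize}
\item[(P6)] $P_{uv}<0$ on $(0,\infty)^2$.
\end{itemize}
If $(u,v)$ minimizes $E$ on $\cN$, then there is a unit vector $e$ such that $u$ and $v$ are foliated Schwarz symmetric with respect to $e$ and $-e$, respectively.
\end{thm}

This contains \cite[Theorem 1.3]{TW}, which also requires (P5) and that $(u,v)$ be a classical solution belonging to $\cM$.

The proofs rest on two observations. First, (P4) is the convexity of $P$ in the variables $u_i^{2+\alpha}$. This bounds $E(tu)$ above by a sum of explicit functions of one variable each. Second, maximizing this bound in $t$ produces a $C^1$ functional $J\ge E$, defined on an open set, of which every minimizer of $E$ on $\cN$ is a \emph{free} minimizer.

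Several ingredients have precedents. Concavity after a power substitution was used by Ghimenti and Van Schaftingen \cite{GV} for nodal solutions of the Choquard equation. Energy comparisons with an explicit remainder, similar to \eqref{eq:key} below, were used by Tang and Cheng \cite{TC} for Kirchhoff problems. Projecting a weak limit back onto the Nehari set is classical, see \cite{SW}, and $J$ is a smooth exact penalty function in the spirit of Fletcher \cite{F}. The reading of (P4) as a convexity condition and the construction of $J$ from it are, to our knowledge, new in this setting. The symmetry proof keeps the scheme of \cite{TW}, which builds on \cite{B,BWW}: one polarizes the two components in opposite directions and applies the maximum principle. The simplification there lies in the variational input. No result of \cite{TW} is used.

Section~\ref{sec:ex} contains the basic inequality and the proof of Theorem~\ref{thm:ex}. Theorems~\ref{thm:mm} and \ref{thm:sym} are proved in Sections~\ref{sec:mm} and \ref{sec:sym}, and Section~\ref{sec:power} treats power couplings.

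\section{A convexity inequality and the existence of ground states}\label{sec:ex}

Throughout Sections \ref{sec:ex}--\ref{sec:sym} we assume (P0)--(P4), and we put $\theta=2+\alpha$. Only the values of $P$ on $C^+$ enter the theorems, so we may replace $P$ by $P(|u_1|,\dots,|u_k|)$. This function is still $C^2$, because by (P2) the derivatives $P_{u_i}$ and $P_{u_iu_j}$, $j\ne i$, vanish on the face $u_i=0$ of $C^+$. Now $E$, $a_i$ and $b_i$ do not change when $u$ is replaced by $(|u_1|,\dots,|u_k|)$.

By (P0), $a_i(u)^{1/2}$ is equivalent to the $H^1_0$-norm of $u_i$. By (P1), the gradients of $P(u)$ and $P_{u_i}(u)u_i$ are bounded by $C(1+|u|^{p-1})$, so their integrals are $C^1$ functionals on $L^p(\Omega;\R^k)$, a space into which $\cH$ embeds compactly. Hence $E,a_i,b_i\in C^1(\cH)$, and along weakly convergent sequences $b_i$ is continuous and $E$ is lower semicontinuous.

We shall use two textbook facts.
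\begin{itemize}
\item[(R)] If $u\in\cH$ and $|\Delta u|\le C(1+|u|^{p-1})$ with $p<2^*$, then $u\in C^1(\Omega;\R^k)$. This is the usual bootstrap from the interior $L^r$ estimates of \cite[Chapter 9]{GT}.
\item[(MP)] Let $D$ be a domain and $W\in L^\infty_{\rm loc}(D)$. If $z\in H^1(D)\cap C(D)$ is nonnegative and $-\Delta z+Wz\ge0$ weakly, then $z>0$ in $D$ or $z\equiv0$. See \cite[Theorem 8.18]{GT}.
\end{itemize}

\begin{lemma}\label{lem:key}
For all $u\in\cH^+$ and $t\in C^+$,
\begin{equation}\label{eq:key}
E(tu)\le E(u)+\sum_{i=1}^k\Bigl(\frac{t_i^2-1}{2}\,a_i(u)-\frac{t_i^\theta-1}{\theta}\,b_i(u)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\in C^+$. For $s\in C^+$ put $y=(s_1^{1/\theta}\xi_1,\dots,s_k^{1/\theta}\xi_k)$ and $Q(s)=P(y)$. On $(0,\infty)^k$ the chain rule gives
\begin{equation}\label{eq:hess}
\theta s_i\,Q_{s_i}(s)=P_{u_i}(y)y_i,\qquad
\theta^2s_is_j\,Q_{s_is_j}(s)=-M_{ij}(y).
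\end{equation}
By (P4), $Q$ is convex on $(0,\infty)^k$, and by continuity on $C^+$. So $Q$ lies above its tangent plane at $\one=(1,\dots,1)$. At the point $s=(t_1^\theta,\dots,t_k^\theta)$ this reads
\[
P(t\xi)\ge P(\xi)+\sum_{i=1}^k\frac{t_i^\theta-1}{\theta}\,P_{u_i}(\xi)\xi_i .
\]
Take $\xi=u(x)$ and integrate over $\Omega$.
\end{proof}

Since $\theta>2$, the lemma has two immediate consequences. First,
\begin{equation}\label{eq:inM}
u\in\cH^+\ \text{ and }\ b_i(u)>0\ \text{ for all }i\quad\Longrightarrow\quad u\in\cM .
\end{equation}
Second, for $u\in\cN$ and $t\in C^+$,
\begin{equation}\label{eq:gap}
E(tu)\le E(u)-\sum_{i=1}^k g(t_i)\,a_i(u),\qquad\text{where}\quad g(\tau)=\frac{\tau^\theta-1}{\theta}-\frac{\tau^2-1}{2}.
\end{equation}
As $g(1)=0$ and $g'(\tau)=\tau^{\theta-1}-\tau$, we have $g(\tau)>0$ for every $\tau\ge0$ other than $1$.

\begin{lemma}\label{lem:proj}
There is $\delta>0$ such that $a_i(u)\ge\delta$ for all $u\in\cN$ and all $i$. Moreover, if $u\in\cM$, then $E(tu)$ attains its maximum over $t\in C^+$, and $tu\in\cN$ at any maximum point $t$.
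\end{lemma}

\begin{proof}
Let $f(s)=P_{u_i}(se_i)$. The inequality $M_{ii}(se_i)\le0$ says that $f(s)/s^{\theta-1}$ is nondecreasing for $s>0$, so $f(s)\le f(1)s^{\theta-1}$ for $s\le1$. For $s\ge1$ we have $f(s)\le Cs^{p-1}$ by (P1). With $r=\min\{\theta,p\}>2$, condition (P3) and the Sobolev inequality therefore give $b_i(u)\le C\bigl(a_i(u)^{r/2}+a_i(u)^{p/2}\bigr)$ on $\cH^+$. Thus, for some $\delta>0$,
\begin{equation}\label{eq:small}
b_i(u)<a_i(u)\qquad\text{whenever }u\ge0\text{ and }0<a_i(u)<\delta.
\end{equation}
Here the components other than $u_i$ may vanish, since the bound does not involve them. This proves the first claim.

If $u\in\cM$, the maximum exists by continuity. We have
\[
t_i\,\partial_{t_i}E(tu)=a_i(tu)-b_i(tu),
\]
and by \eqref{eq:small} this is positive for small $t_i>0$, whatever the other coordinates are. So no maximum point has $t_i=0$. At a maximum point all partial derivatives therefore vanish, which means that $tu\in\cN$.
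\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{1. The level $c$ is attained.} If the components of $w\in\cH^+$ have disjoint supports, then $b_i(w)>0$ for all $i$ by (P3). So $\cN\ne\emptyset$ by \eqref{eq:inM} and Lemma~\ref{lem:proj}. Taking $t=0$ in \eqref{eq:gap}, we get $E\ge g(0)\sum_i a_i$ on $\cN$. Hence $c\ge0$, and a minimizing sequence $(u^n)\subset\cN$ is bounded. Along a subsequence $u^n\rightharpoonup u\ge0$, and
\[
b_i(u)=\lim_n b_i(u^n)=\lim_n a_i(u^n)\ge\delta .
\]
Thus $u\in\cH^+$, and \eqref{eq:inM} and Lemma~\ref{lem:proj} give $t\in C^+$ with $tu\in\cN$. By lower semicontinuity and \eqref{eq:gap},
\[
c\le E(tu)\le\liminf_n E(tu^n)\le\lim_n E(u^n)=c .
\]

\emph{2. Minimizers are critical points.} For $a,b>0$ let
\[
\psi(a,b)=\max_{\tau\ge0}\Bigl(\frac{\tau^2-1}{2}\,a-\frac{\tau^\theta-1}{\theta}\,b\Bigr).
\]
The maximum is attained at $\tau=(a/b)^{1/\alpha}$, so $\psi$ is smooth and $\psi(a,a)=0$. The choice $\tau=1$ shows that $\psi\ge0$, and consequently $\nabla\psi(a,a)=0$. On the open set $U=\{w\in\cH:\ b_i(w)>0\text{ for all }i\}$, which contains $\cN$, consider the $C^1$ functional
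\[
J(w)=E(w)+\sum_{i=1}^k\psi\bigl(a_i(w),b_i(w)\bigr).
\]
At every point of $\cN$ we have $J=E$ and $J'=E'$.

We claim that $J\ge c$ on $U$. Passing to absolute values, we may assume that $w\in U\cap\cH^+$. By \eqref{eq:inM} and Lemma~\ref{lem:proj} there is $t\in C^+$ with $tw\in\cN$, and \eqref{eq:key} yields $c\le E(tw)\le J(w)$, as claimed. So a minimizer $u$ of $E$ on $\cN$ minimizes $J$ on the open set $U$, and $E'(u)=J'(u)=0$.

\emph{3. Positivity.} By (R), such a $u$ is $C^1$ in $\Omega$. By (P2), $P_{u_i}(u)$ is then the product of $u_i$ and a locally bounded function. Since $u_i\ge0$ and $u_i\not\equiv0$, (MP) gives $u_i>0$ in $\Omega$.
\end{proof}

\begin{rem}
For $k=1$, $P(u)=|u|^p/p$ and $\theta=p$, one finds $J=(\frac12-\frac1p)\bigl(a_1/b_1^{2/p}\bigr)^{p/(p-2)}$. Thus $J$ plays the role of the Sobolev quotient for systems without homogeneity.
\end{rem}

\section{The minimax characterization of $c$}\label{sec:mm}

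\begin{proof}[Proof of Theorem~\ref{thm:mm}]
On $\cN$ we have $b_i=a_i>0$, so $\cN\subset\cM$ by \eqref{eq:inM}. For $u\in\cM$, Lemma~\ref{lem:proj} shows that $\max_{t\in C^+}E(tu)$ is a value of $E$ on $\cN$, hence at least $c$. If $u$ is a minimizer of $E$ on $\cN$, this maximum equals $E(u)=c$ by \eqref{eq:gap}.
\end{proof}

\begin{rem}
If $u\in\cM$ and $tu\in\cN$, then \eqref{eq:gap} applied to $tu$ gives $E(su)<E(tu)$ for all $s\in C^+\setminus\{t\}$. So $t$ is unique. This is the uniqueness statement for which \cite{TW} uses a deformation argument.
\end{rem}

\section{Symmetry for systems of two equations}\label{sec:sym}

Let $\Omega$ be radial, let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the reflection in $\partial H$. For a function $u$ on $\Omega$ define
\[
u^H=\begin{cases}\max\{u,u\circ\sigma\}&\text{in }\Omega\cap H,\\ \min\{u,u\circ\sigma\}&\text{in }\Omega\setminus H,\end{cases}
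\qquad
u_H=\begin{cases}\min\{u,u\circ\sigma\}&\text{in }\Omega\cap H,\\ \max\{u,u\circ\sigma\}&\text{in }\Omega\setminus H.\end{cases}
\]
These are the polarizations of $u$ with respect to $H$ and to the opposite half-space. If $0\le u\in H^1_0(\Omega)$, they belong to $H^1_0(\Omega)$ and have the same Dirichlet integral as $u$; see \cite[Lemma 5.3]{BS}. They only permute the values of $u$ at $x$ and $\sigma x$, so they also preserve $\int_\Omega Vu^2\,dx$ for radial $V\in L^\infty(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Theorem~\ref{thm:ex}, $u$ and $v$ are continuous and positive.

\emph{1. For every $H$, the pair $w=(u^H,v_H)$ solves \eqref{eq:sys}.} If $0\le\xi\le\xi'$ and $0\le\eta\le\eta'$, then (P6) gives
\[
P(\xi',\eta')+P(\xi,\eta)-P(\xi',\eta)-P(\xi,\eta')=\int_\xi^{\xi'}\!\!\int_\eta^{\eta'}P_{uv}\le0 .
\]
So matching the larger value of one component with the smaller value of the other can only increase the sum of the two values of $P$. We apply this to the values of $t_1u$ and $t_2v$ at $x$ and $\sigma x$, and integrate over $\Omega\cap H$. Together with \eqref{eq:gap}, this gives for all $t\in C^+$
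\[
E(tw)\le E(t_1u,t_2v)\le c-g(t_1)\,a_1(u,v)-g(t_2)\,a_2(u,v).
\]
In particular $w\in\cM$, so $tw\in\cN$ for some $t$ by Lemma~\ref{lem:proj}. For this $t$ the left-hand side is at least $c$, which forces $t=(1,1)$ and $E(w)=c$. Thus $w$ is a minimizer, and Theorem~\ref{thm:ex} applies to it.

\emph{2. Choice of the axis.} Fix a sphere in $\Omega$ centered at $0$, let $x_0$ be a maximum point of $u$ on it, and put $e=x_0/|x_0|$. Suppose that $e\in H$. In the domain $D=\Omega\cap H$, the function $z=u^H-u$ is nonnegative and vanishes at $x_0$. Subtracting the first equations for $w$ and for $(u,v)$, we obtain
\[
-c_1\Delta z+Wz=P_u(u^H,v_H)-P_u(u^H,v)\quad\text{in }D,
\]
where $W=V_1-\int_0^1P_{uu}(u+\tau z,v)\,d\tau$ is locally bounded. Since $0<v_H\le v$ in $D$, (P6) shows that the right-hand side is nonnegative and vanishes only where $v_H=v$. By (MP), $z\equiv0$ in $D$. The right-hand side then vanishes as well, so $v_H=v$ in $D$. We have shown that
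\begin{equation}\label{eq:dom}
u\ge u\circ\sigma\quad\text{and}\quad v\le v\circ\sigma\quad\text{in }\Omega\cap H,\qquad\text{whenever }e\in H .
\end{equation}

\emph{3. Conclusion.} Let $x,y\in\Omega$ with $|x|=|y|$ and $x\cdot e>y\cdot e$. The half-space $H=\{\zeta:\ \zeta\cdot(x-y)>0\}$ contains $e$ and $x$, and $\sigma x=y$. So \eqref{eq:dom} gives $u(x)\ge u(y)$ and $v(x)\le v(y)$. If $x\cdot e=y\cdot e$ and $x\ne y$, the same inequalities follow by continuity, on moving $x$ slightly towards $|x|e$ along its sphere.
\end{proof}

\section{Systems with power couplings}\label{sec:power}

The model example of \cite{TW} is
\begin{equation}\label{eq:power}
P(u)=\sum_{i=1}^k\frac{\mu_i}{p}|u_i|^p-\sum_{i<j}\beta_{ij}|u_i|^{q_i}|u_j|^{q_j},
\end{equation}
with $2<p<2^*$, $\mu_i>0$, $\beta_{ij}\ge0$, $q_i\ge2$ and $q_i+q_j\le p$ for $i\ne j$. For $N\le3$ it includes the competitive cubic Schr\"odinger system. Here too, convexity shortens the verification of the hypotheses.

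\begin{cor}\label{cor:power}
Assume (P0), and let $P$ be given by \eqref{eq:power}. Then the conclusions of Theorems~\ref{thm:ex} and \ref{thm:mm} hold. If moreover $k=2$, $\beta_{12}>0$ and $\Omega$, $V_1$, $V_2$ are radial, then so does the conclusion of Theorem~\ref{thm:sym}.
\end{cor}

\begin{proof}
Conditions (P1)--(P3) are read off from \eqref{eq:power}, as is (P6) when $k=2$ and $\beta_{12}>0$. For (P4) take $\theta=p$. The function
\[
P(s_1^{1/p},\dots,s_k^{1/p})=\sum_{i=1}^k\frac{\mu_i}{p}s_i-\sum_{i<j}\beta_{ij}\,s_i^{q_i/p}s_j^{q_j/p}
\]
is convex on $C^+$, because a monomial with nonnegative exponents of sum at most $1$ is concave. By \eqref{eq:hess} with $\xi=\one$, the matrix $M$ is negative semidefinite on $(0,\infty)^k$, and by continuity on $C^+$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:power} corresponds to \cite[Theorem 1.4]{TW}, with two tacit assumptions of that statement taken into account. Its symmetry part is proved there through (P6), which requires $\beta_{12}>0$. It also describes minimizers as classical solutions. This follows from standard elliptic regularity if, for instance, the $V_i$ are H\"older continuous and $\partial\Omega$ is smooth. It cannot hold under (P0) alone, since for a $C^2$ solution $V_i=(c_i\Delta u_i+P_{u_i}(u))/u_i$ is continuous.
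\end{rem}

\end{document}
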